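# Bisoliton Solutions at the Binding Threshold in Dispersion Managed Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we construct antisymmetric bisolitons of the averaged Schrödinger equation with periodic dispersion analytically. We prove that the binding of two solitons ends at a finite value of the residual dispersion. The bisoliton does not dissociate at this value, and it continues across it as a local minimum of the action. We then construct a second antisymmetric solution, of saddle type, on an interval of residual dispersions. This last step is subject to one alternative which we do not exclude: at the threshold, the equation might have a solitary wave of Morse index one other than a ground state. The proofs rest on a relation between binding and tails: solitons that do not bind have purely exponential tails.

## 1. Introduction

Optical pulses in a fiber spread because of chromatic dispersion. In a dispersion managed line this spreading is undone periodically by spans of opposite dispersion [1]. When the Kerr nonlinearity matters, the pulses that recover their shape after each period are the dispersion managed (DM) solitons. Their slow dynamics is governed by the averaged equation of Gabitov and Turitsyn [2].

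The theory of a single pulse is well developed. Ground states at positive residual dispersion were constructed in [3]. Oscillating tails were predicted in [4], and exponential decay was proved in [5, 6]. Some basic questions remain. For example, evenness of the ground state at zero residual dispersion is stated as a conjecture in the recent paper [7], which also considers odd solutions of the periodic problem.

DM solitons can form bound pairs, or bisolitons, which have been proposed as additional letters of a transmission alphabet. Antisymmetric pairs were found numerically [8, 9] and observed experimentally [10]. Computations with the averaged equation [11, 12] gave two branches of them, which merge at the dimensionless residual dispersion $\bar d_0\approx0.4256$. Shkarayev and Stepanov [12] found that the Petviashvili iteration has an unstable eigenvalue on the upper branch, and they reached that branch by a polynomial deformation of the map. To our knowledge, the published evidence for this picture is numerical or rests on trial functions.

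The obstacle to a proof is that the nonlinearity is nonlocal and oscillatory. The soliton is not known explicitly, it is not known to be nondegenerate, and the force between two solitons has no evident sign. In this work we avoid these difficulties by studying the value of $\bar d_0$ at which binding is lost. There, the absence of binding gives an exact inequality which determines the tails. Distant solitons therefore repel, and the bisoliton is trapped in a well. The pass out of this well gives the second solution.

Several of our tools are standard: the splitting of almost critical sequences [13], the comparison of the odd level with twice the ground level [14], interaction estimates for distant pulses [15], and the mountain pass principle [16]. The new ingredients are Lemmas 2, 3 and 5 and their use at the threshold.

## 2. Basic equations

We consider $iu_z+d(z)u_{tt}+\gamma|u|^2u=0$, where $d=d_0\pm d_1$ on the two halves of the period. Solitary waves of the averaged equation satisfy [12]

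$$
\varphi+\bar d_0\Omega^2\varphi=\int\frac{\sin(\Delta/2)}{\Delta/2}\,\varphi(\Omega_1)\varphi(\Omega_2)\varphi^*(\Omega_3)\,\delta(\Omega_1+\Omega_2-\Omega_3-\Omega)\,d\Omega_1d\Omega_2d\Omega_3, \tag{1}
$$

where $\Delta=\Omega_1^2+\Omega_2^2-\Omega_3^2-\Omega^2$. Put

$$
s=\frac1{2\bar d_0},\qquad u(x)=\int\varphi(\Omega)e^{-i\sqrt{\bar d_0}\,\Omega x}\,d\Omega,\qquad \Lambda=1-\partial_x^2,\qquad T_r=e^{ir\partial_x^2}.
$$

Capital letters denote propagated pulses, so $U=T_ru$, and $\operatorname{av}$ is the average over $r\in[-s,s]$. Equation (1) becomes

$$
\Lambda u=R_s(u),\qquad R_s(u)=R_s(u,u,u),\qquad R_s(u,v,w)=\operatorname{av}T_{-r}(UV\overline W). \tag{2}
$$

At $s=0$ this is $u-u''=u^3$. We work in the space $H$ of real $H^1$ functions, with $\langle u,v\rangle=\int(uv+u'v')$ and norm $\|\cdot\|$. The operator $R_s$ preserves reality and oddness. A *solution* means a nonzero solution of (2) in $H$.

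The trilinear map $R_s$ is bounded and weakly sequentially continuous on $H^1$. If one argument converges weakly in $H^1$ and the others are fixed, then $R_s$ converges in $L^2$, by dominated convergence. Since $\|T_r-T_{r'}\|_{H^k\to H^{k-1}}\le C|r-r'|^{1/2}$, we have

$$
\|R_s(u,v,w)-R_{s'}(u,v,w)\|_{H^{-1}}\le C|s-s'|^{1/2}\|u\|\,\|v\|\,\|w\|. \tag{3}
$$

For $s>0$ the map is also bounded on $L^2$, by the sharp Strichartz inequality [17]

$$
\int_{\mathbb R}\|T_ru\|_6^6\,dr\le12^{-1/2}\|u\|_2^6. \tag{4}
$$

Define

$$
Q_s(u)=\operatorname{av}\int|U|^4,\qquad I_s(u)=\tfrac12\|u\|^2-\tfrac14Q_s(u),\qquad E_s(u)=\frac{\|u\|^4}{Q_s(u)}=4\max_{t>0}I_s(tu).
$$

We omit the index $s$ when it is fixed. Solutions are the critical points of $E$, scaled so that $\|u\|^2=Q(u)=E(u)$. With $Y(u,v)=\operatorname{av}\int|U|^2|V|^2$, expansion of the quartic term gives

$$
2Y(u,v)\le Q(u+v)-Q(u)-Q(v)-4\!\int\! R(u)v-4\!\int\! R(v)u\le6Y(u,v). \tag{5}
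$$

At a solution, $I''(u)=1-K_u$, where $K_u=\Lambda^{-1}R'(u)$ is compact, self-adjoint and nonnegative, and $K_uu=3u$. On $u^\perp$ one has $E''(u)=4I''(u)$. Thus $u$ has *Morse index one* exactly when $K_u\le1$ on $u^\perp$. Local minimizers of $E$ in $H$ have this property.

## 3. Solving the integral equation

Let $c(s)$ be the infimum of $E_s$ over $H$, and let $c_o(s)$ be its infimum over odd functions. Both are positive, and both are continuous by (3). A *ground state* is a solution with $E_s=c(s)$. Write $\check w(x)=w(-x)$, and let

$$
P_Dw(x)=w(x-D)-w(-x-D)
$$

be the antisymmetric pair built from $w$. Since $E(P_Dw)\to2E(w)$ as $D\to\infty$, we have $c_o\le2c$. We say that two solitons *bind* if $c_o<2c$.

**Theorem 1.** *Let $s>0$. If $c_o(s)<2c(s)$, there is an odd solution with $E_s=c_o(s)$. Otherwise every ground state $f$ has purely exponential tails:*

$$
\lim_{x\to\pm\infty}e^{|x|}f(x)=k_\pm\ne0 .
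$$

**Theorem 2.** *Let $s_c=\inf\{s\ge0:\ c_o(s)<2c(s)\}$.*

*(a) We have $0<s_c<30$, so the threshold value of $\bar d_0$ lies in $(1/60,\infty)$. At $s=s_c$ there is an odd solution with $E=c_o(s_c)=2c(s_c)$.*

*(b) For every $s$ near $s_c$, on both sides, there is an odd solution $u_s^-$ which locally minimizes $E_s$ among odd functions. Moreover $E_s(u_s^-)\to2c(s_c)$ as $s\to s_c$.*

*(c) At least one of the following holds.*

- *(i) There is $\eta>0$ such that for every $s$ near $s_c$ there is a second odd solution $u_s^+$. It is not a local minimizer among odd functions, and $E_s(u_s^-)+\eta\le E_s(u_s^+)<4c(s)$.*
- *(ii) At $s=s_c$ there is a solution of Morse index one with $c(s_c)<E<2c(s_c)$.*

We call $u_s^-$ and $u_s^+$ the lower and upper branches. In either case of (c), equation (1) has solutions at three different levels of $E$ at the threshold.

We begin with the possible losses of compactness.

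**Lemma 1.** *Let $s_n\to s$, let $u_n$ be bounded in $H$, and let $\nabla I_{s_n}(u_n)\to0$. Along a subsequence,*

$$
u_n=\sum_{j=1}^Jw_j(\cdot-x_{j,n})+o(1),\qquad \|u_n\|^2\to\sum_{j=1}^J E_s(w_j),
$$

*where the $w_j$ are solutions at $s$ and $|x_{j,n}-x_{k,n}|\to\infty$ for $j\neq k$. If the $u_n$ are odd, the sum consists of at most one fixed odd solution and of pairs $P_{D_n}w$ with $D_n\to\infty$.*

*Proof.* By (3), $\nabla I_s(u_n)\to0$. Extract nonzero weak limits of translates one at a time. Each is a solution, and subtracting it lowers $\lim\|u_n\|^2$ by its value of $E_s$, which is at least $c(s)$. Hence the process stops.

All translates of the final remainder $\rho_n$ tend weakly to zero, so $\sup_{|r|\le s}\|T_r\rho_n\|_\infty\to0$. Therefore

$$
\|\rho_n\|^2=\langle u_n,\rho_n\rangle+o(1)=\int R_s(u_n)\rho_n+o(1)\to0 .
$$

For odd $u_n$, a profile $w$ at $D_n\to\infty$ is accompanied by $-\check w$ at $-D_n$. ∎

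By Ekeland's principle, Lemma 1 applies to suitably scaled minimizing sequences of $E$. It shows that ground states exist, and that $c_o$ is attained when $c_o<2c$. This is the first part of Theorem 1.

At $s=0$ the only solutions are translates of $\pm\sqrt2\operatorname{sech}x$. None is odd, so $c_o(0)=2c(0)$. Appendix A shows that $c_o(s)<2c(s)$ for $s\ge30$. By continuity,

$$
0\le s_c<30,\qquad c_o(s_c)=2c(s_c). \tag{6}
$$

## 4. Tails of a solitary wave

Dispersion converts spectral tails into temporal tails, so we measure both together. Let $p=-i\partial_x$. For $\ell=(a,b)\in\mathbb R^2$ put $e^\ell=\exp(ax+bp)$ and $|f|_\ell=\|e^\ell f\|_2$. Then

$$
|f|_\ell^2=e^{-a^2-b^2}\iint e^{2(ax+b\xi)}\mathcal H_f\,dx\,d\xi,\qquad 
\mathcal H_f=\frac1{2\pi^{3/2}}\Big|\int f(y)e^{-(y-x)^2/2-i\xi y}dy\Big|^2 .
$$

For $b=0$ this is Plancherel's identity. The general case follows by rotating the phase plane with the harmonic oscillator group.

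Consequently, on any polygon, $|f|_\ell$ is bounded by a constant times its largest value at the vertices. The constant depends only on $\max|\ell|$ over the polygon. The same holds for $\|e^\ell f\|_{H^1}$, and this norm is finite in the interior of any set where $|f|_\ell$ is finite.

The following identities can be checked on finite sums of Gaussian wave packets, which are dense for these norms. First, $e^\ell m(p)=m(p+ia)e^\ell$ for the analytic multipliers $m$ used below. Second, up to a constant phase, $T_re^\ell T_{-r}$ acts as

$$
F(x)\mapsto e^{ax}F\big(x-i(b-2ra)\big).
$$

Distribute the factor $e^{ax}$ over a product as $e^{(a-t)x}e^{(a-t)x}e^{(2t-a)x}$. For any real $t$ this gives

$$
e^\ell T_{-r}(UV\overline W)=\theta\,T_{-r}\Big(T_re^{\ell_1}u\;T_re^{\ell_1}v\;\overline{T_re^{\ell_2}w}\Big),\qquad
\begin{aligned}\ell_1&=\ell-t(1,2r),\\ \ell_2&=-\ell+2t(1,2r).\end{aligned} \tag{7}
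$$

Here $|\theta|=1$, and $\theta=1$ when $t=0$.

Let $s_1\ge s$ and $\beta\le a_0\le2\beta$. Let $\mathcal P$ be the convex hull of $(\pm\beta,\pm2s_1\beta)$ and $(\pm a_0,0)$, and put $\|f\|_{\mathcal P}=\max_{\ell\in\mathcal P}\|e^\ell f\|_{H^1}$. In (7) take $\ell=(\beta+a_0/2,0)$ and $t=\beta/2$. Then

$$
\ell_1=\big(\tfrac12(\beta+a_0),-r\beta\big)\in\mathcal P,\qquad \ell_2=\big(-\tfrac12a_0,\,2r\beta\big)\in\mathcal P .
$$

Together with the reflected estimate, this yields

$$
\big\|e^{(\beta+a_0/2)|x|}R_s(f)\big\|_2\le C\|f\|_{\mathcal P}^3. \tag{8}
$$

Now let $f$ be a solution with $s>0$. Define

$$
B_\beta=\{|a|\le\beta,\ |b|\le2s\beta\},\qquad \beta_*=\sup\{\beta<1:\ |f|_\ell<\infty\text{ on }B_\beta\}.
$$

The main theorem of [6] states that every $H^1$ solution at positive residual dispersion decays exponentially, together with its Fourier transform. Hence $\beta_*>0$. We also put

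$$
M_r(\sigma)=\int e^{\sigma x}|F|^2\,dx=|f|^2_{(\sigma/2,\,r\sigma)} .
$$

Since $e^{\sigma x/2}f$ is real, $M_r(\sigma)$ is the integral of its spectral density against $\cosh(2r\sigma\xi)$. In particular $M_{-r}=M_r\ge M_0$.

**Lemma 2.** *(a) For $\beta<\beta_*$ we have $|F(x)|\le Ce^{-\beta|x|}$, uniformly in $|r|\le s$. For $0<a<\min(2\beta_*,1)$ we have $e^{\pm ax}f\in H^1$ and $e^{a|x|}R(f)\in L^2$. If $\beta_*>1/2$, then $e^{\sigma_1|x|}R(f)\in L^2$ for some $\sigma_1>1$.*

*(b) Suppose $\beta_*<1$. For $\sigma=2(\beta_*-\delta)$, with $\delta>0$ small,*

$$
\operatorname{av}\big[M_r(\sigma)^j+M_r(-\sigma)^j\big]\ge C^{-1}\delta^{1-2j},\qquad j=1,2. \tag{9}
$$

*Proof.* (a) The first claim is Sobolev's inequality. Next fix $\beta<\beta_*$ and apply (8) with $s_1=s$, starting from $a_0=\beta$. As long as $\beta+a_0/2<1$, the equation $f=\Lambda^{-1}R(f)$ lets us replace $a_0$ by $\beta+a_0/2$. These numbers increase towards $2\beta$, which gives the second claim. If $\beta_*>1/2$, apply (8) once more with $\beta>1/2$ and $a_0$ close to $1$.

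(b) Let $A(\beta)=\max_{B_\beta}|f|_\ell$, and fix $a_1$ with $\beta_*<a_1<\min(2\beta_*,1)$. Take $\beta<\beta_*$ close to $\beta_*$, and let $\nu\ge\nu_0=1/(a_1-\beta_*)$. Put $\beta'=\beta+1/\nu$ and $\Gamma=e^{-p^2/\nu^2}$. The constants below do not depend on $\beta$ or $\nu$.

Each vertex of $B_{\beta'}$ differs by $(0,O(1/\nu))$ from a point of the convex hull of $B_\beta$ and $(\pm a_1,0)$. On this hull $|f|_\ell\le CA(\beta)$. The multiplier $e^{O(1/\nu)\xi}\,\Gamma(\xi+ia)$ is bounded, so

$$
\max_{B_{\beta'}}|\Gamma f|_\ell\le CA(\beta).
$$

Also $|1-\Gamma(z)|\le C\nu^{-2}|1+z^2|$ for $|\operatorname{Im}z|\le a_1$. By (4), and by (7) with $t=0$, the trilinear map $R$ is bounded in the norm $\max_{B_{\beta'}}|\cdot|_\ell$. It follows that

$$
v\mapsto\Gamma f+(1-\Gamma)\Lambda^{-1}R(v)
$$

is a contraction of a ball of radius $C'A(\beta)$ in this norm, when $\nu=\max(\nu_0,C''A(\beta))$.

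The same map contracts the $L^2$ ball of that radius, in which $f$ is a fixed point. The two fixed points coincide, so $\beta+1/\nu\le\beta_*$. Therefore

$$
A(\beta)\ge\frac{1}{C(\beta_*-\beta)}\qquad\text{as }\beta\uparrow\beta_* .
$$

Finally take $\beta=\beta_*-\delta$ and $(1-\delta)s\le|r|\le s$. The four points $(\pm\beta,\pm2r\beta)$ enclose $B_{(1-\delta)\beta}$, so $M_r(\sigma)+M_r(-\sigma)\ge C^{-1}\delta^{-2}$. These values of $r$ have relative measure $\delta$, which proves (9). ∎

## 5. Interaction of two solitons

We write $\tilde n(\sigma)=\int e^{\sigma x}n(x)\,dx$. The next lemma completes the proof of Theorem 1.

**Lemma 3.** *Let $s>0$ and $c_o(s)=2c(s)$. Every ground state $f$ has $\beta_*>1/2$, and $e^{|x|}f(x)\to k_\pm\neq0$ as $x\to\pm\infty$.*

*Proof.* For any real $D$ let $g(x)=f(D-x)$ and $O(D)=\langle f,g\rangle$. Both $f$ and $g$ are solutions, and $f-g$ is odd about $D/2$. The hypothesis and (5) give

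$$
2c\,\big(2c-8O+2Y(f,g)\big)\le2c\,Q(f-g)\le\|f-g\|^4=(2c-2O)^2 .
$$

Thus $Y\le O(2+O/c)$. Since $|O|\le c$, we obtain

$$
0\le Y(f,g)\le3\,O(D)\qquad\text{for all }D\in\mathbb R. \tag{10}
$$

Let $n=R(f)$, so that $O=n*n*\frac12e^{-|\cdot|}$. Multiply (10) by $e^{\sigma D}$ and integrate in $D$. By Lemma 2(a), for $|\sigma|<\min(2\beta_*,1)$,

$$
\operatorname{av}M_r(\sigma)^2\le\frac{3\,\tilde n(\sigma)^2}{1-\sigma^2}. \tag{11}
$$

On the other hand,

$$
\tilde n(\sigma)=\operatorname{av}\,e^{-ir\sigma^2}\int e^{\sigma x}|F|^2F\,dx .
$$

This holds for imaginary $\sigma$ by Fourier transformation, and it extends by analyticity. Its right side is analytic in the wider strip $|\operatorname{Re}\sigma|<3\beta_*$.

Suppose $\beta_*\le1/2$. Then $\tilde n(\sigma)$ stays bounded as $\sigma\to\pm2\beta_*$. At $\sigma=\pm2(\beta_*-\delta)$ the right side of (11) is $O(\delta^{-1})$. This contradicts the lower bound $C^{-1}\delta^{-3}$ in (9). Hence $\beta_*>1/2$.

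Lemma 2(a) and the formula $f=\frac12e^{-|\cdot|}*n$ now give the limits $k_\pm=\frac12\tilde n(\pm1)$. If one of them vanished, (11) would force $\operatorname{av}M_r(\sigma)^2\to0$ as $\sigma$ tends to the corresponding point $\pm1$. This is impossible because $M_r\ge M_0$. ∎

Exponential tails make an antisymmetric pair repel. We need this uniformly in $s$, and without assuming that the ground state is isolated.

**Lemma 4.** *Let $s_0\ge0$ and $c_o(s_0)=2c(s_0)$, and let $f$ be a ground state at $s_0$. There are $\delta,D_0>0$ such that $E_s(u)>2c(s)$ whenever $u$ is odd, $|s-s_0|<\delta$, $D>D_0$ and $\|u-P_Df\|<\delta$.*

*Proof. Step 1: a family of single pulses.* Choose a polygon $\mathcal P$ as in (8) with

$$
s_1>s_0,\qquad \beta>\tfrac12,\qquad a_0<1,\qquad \sigma_1=\beta+\tfrac12a_0>1,\qquad \|f\|_{\mathcal P}<\infty .
$$

For $s_0>0$ this is possible by Lemmas 2 and 3. For $s_0=0$, the explicit soliton allows $\beta=a_0=3/4$ and $s_1=1$. Let $X\subset H$ be the space with norm $\|\cdot\|_{\mathcal P}$.

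Apply (7) with $t=0$, together with the properties of $R_s$ from Section 2. They show that $\Lambda^{-1}R_s$ is a bounded trilinear map on $X$, continuous in $s$. They also show that $K=K_f$ is compact on $X$.

Let $\mathcal Y\subset X$ be spanned by $f$ and finitely many Hermite functions, and let $\Pi$ be the orthogonal projection of $H$ onto $\mathcal Y^\perp$. Take enough Hermite functions that $\|\Pi K\|_{H\to H}\le1/8$. Then $1-\Pi K$ is injective on $X$, and hence invertible.

For $(s,y)$ near $(s_0,f)$ with $y\in\mathcal Y$, the implicit function theorem gives a continuous solution $w(s,y)\in X$ of

$$
w=y+\Pi\Lambda^{-1}R_s(w).
$$

It satisfies $(1-\Pi)w=y$ and $e:=\nabla I_s(w)\in\mathcal Y$. Also $w(s_0,tf)=tf$ for $t$ near $1$. By (8), both $R_s(w)$ and $\Lambda w=R_s(w)+\Lambda e$ are bounded in $L^2(e^{2\sigma_1|x|}dx)$.

*Step 2: the action of a pair.* In Steps 2 and 3, $o(1)$ tends to zero as $(s,y)\to(s_0,f)$ and $D\to\infty$. If $n_1,n_2$ are bounded in the weighted space just mentioned, the kernel $\frac12e^{-|x|}$ of $\Lambda^{-1}$ gives

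$$
(n_1*\Lambda^{-1}n_2)(-2D)=\tfrac12\big(\tilde n_1(-1)\tilde n_2(-1)+o(1)\big)e^{-2D}. \tag{12}
$$

Put $g=w(\cdot-D)$ and $v=P_Dw=g-\check g$. By (12), both $\langle g,\check g\rangle$ and $\int R_s(g)\check g$ equal $(2k_-^2+o(1))e^{-2D}$. Moreover

$$
Y(g,\check g)\le e^{-4\beta D}\operatorname{av}\|e^{-\beta x}W\|_4^4\le Ce^{-4\beta D}.
$$

Since $\beta>1/2$, formula (5) yields

$$
I_s(v)=2I_s(w)+(2k_-^2+o(1))e^{-2D}. \tag{13}
$$

For complex numbers $\zeta_1,\zeta_2$ we have

$$
\big|\,|\zeta_1-\zeta_2|^2(\zeta_1-\zeta_2)-|\zeta_1|^2\zeta_1+|\zeta_2|^2\zeta_2\big|\le C|\zeta_1|\,|\zeta_2|\,|\zeta_1-\zeta_2|. \tag{14}
$$

Applying this to $G$ and $\check G$ gives

$$
\|\nabla I_s(v)-P_De\|\le Ce^{-2\beta D}=o(e^{-D}). \tag{15}
$$

*Step 3: the remaining directions.* Fix a small $\tau>0$, and then take $\delta$ and $1/D_0$ much smaller. For $|t-1|\le\tau$ let

$$
y=(1-\Pi)[\,tu(\cdot+D)\,],\qquad w=w(s,y).
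$$

Then $w$ is close to $tf$. The quantity $\langle\nabla I_s(w),w\rangle$ is close to $c(s_0)(t^2-t^4)$, so it vanishes for some $t$. Fix this $t$. Then $I_s(w)=E_s(w)/4\ge c(s)/4$.

Put $\rho=tu-v$, which is small and odd, and let $\rho_D=\rho(\cdot+D)$. By the choice of $y$ and by (12),

$$
(1-\Pi)\rho_D=(1-\Pi)\,w(-\cdot-2D)=O(e^{-2D}).
$$

Therefore $\langle P_De,\rho\rangle=2\langle e,\rho_D\rangle=o(e^{-2D})$, and

$$
\langle K\rho_D,\rho_D\rangle\le\tfrac18\|\rho\|^2+Ce^{-2D}\|\rho\| .
$$

On the segment from $v$ to $tu$, the form $I_s''[\rho,\rho]$ differs from $\|\rho\|^2-2\langle K\rho_D,\rho_D\rangle$ by a small multiple of $\|\rho\|^2$. It is thus at least $\frac12\|\rho\|^2-Ce^{-4D}$. Taylor's formula, (13) and (15) now give

$$
I_s(tu)\ge2I_s(w)+(2k_-^2+o(1))e^{-2D}-o(e^{-D})\|\rho\|+\tfrac14\|\rho\|^2\ge\tfrac12c(s)+k_-^2e^{-2D}.
$$

Since $E_s(u)\ge4I_s(tu)$ and $k_-\ne0$, the lemma follows. ∎

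## 6. Construction of the lower branch

From now on $c$ denotes $c(s_c)$. Choose $s_n\downarrow s_c$ with $c_o(s_n)<2c(s_n)$, and let $u_n$ be odd solutions with $E_{s_n}(u_n)=c_o(s_n)$. These levels tend to $2c$.

By Lemma 1 and (6), there are two possibilities along a subsequence. Either $u_n$ converges, or $u_n=P_{D_n}f+o(1)$ for a ground state $f$ at $s_c$, with $D_n\to\infty$. Lemma 4 excludes the second. We obtain an odd solution at $s_c$ with $E=2c$. There is no odd solution at $s=0$, so $s_c>0$. This proves Theorem 2(a).

Let $\mathcal B$ be the set of odd solutions at $s_c$ with $E=2c$. The same argument shows that $\mathcal B$ is compact. We identify nonzero odd functions with their normalizations on the unit sphere $\Sigma$ of the odd subspace, and set

$$
\mathcal U=\{u\in\Sigma:\ \operatorname{dist}(u,\mathcal B)<1/2\}.
$$

No sequence in $\overline{\mathcal U}$ tends weakly to zero.

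By Ekeland's principle and Lemma 1, a sequence in $\Sigma$ with $E_{s_c}\to2c$ has a subsequence which either converges to a point of $\mathcal B$ or tends weakly to zero. Neither can happen on $\partial\mathcal U$. Hence, by (3), there is $\eta>0$ such that for $s$ near $s_c$,

$$
\inf_{\partial\mathcal U}E_s\ge2c+4\eta,\qquad \inf_{\mathcal U}E_s\le2c+\eta. \tag{16}
$$

The second infimum tends to $2c$ as $s\to s_c$.

Apply Ekeland's principle and Lemma 1 in $\mathcal U$. The resulting sequence has a nonzero weak limit, which is an odd solution. An additional pair would raise the level to at least $c_o(s)+2c(s)$, which is close to $4c$. Therefore the sequence converges, to a minimizer $u_s^-\in\mathcal U$.

This proves Theorem 2(b). The same argument shows that $\operatorname{dist}(u_s^-,\mathcal B)\to0$ as $s\to s_c$.

## 7. Construction of the upper branch

At the level $4c$ a bisoliton can coexist with a distant pair of solitons, and compactness can fail. We first show that the well can be left strictly below this level.

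**Lemma 5.** *Let $s=s_c$ and $u\in\mathcal B$. There is a ground state $f$ such that, for some arbitrarily large values of $D$, we have $E<4c$ on the segment from $u$ to one of $\pm P_Df$.*

*Proof.* Fix a ground state $f$, and suppose the claim fails for both $f$ and $\check f$. Let $v=\pm P_Df$, with the sign chosen so that $\langle u,v\rangle\ge0$. Put $Z(D)=Y(u,v)$.

For large $D$, the maximum of $I(t_1u+t_2v)$ over $t_1,t_2\ge0$ is then at least $c$. The maximizing point tends to $(1,1)$ as $D\to\infty$. By (5),

$$
I(t_1u+t_2v)\le I(t_1u)+I(t_2v)+t_1t_2(1-t_1^2-t_2^2)\langle u,v\rangle+t_1t_2^3\langle\nabla I(v),u\rangle-\tfrac12t_1^2t_2^2Z .
$$

We estimate the first four terms at the maximizing point.

- The first is at most $c/2$.
- The second is at most $E(v)/4=I(v)+(\|v\|^2-Q(v))^2/(4Q(v))$. By (13) and (15) with $w=f$, this equals $c/2+(2k_-^2+o(1))e^{-2D}$.
- The third is nonpositive.
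- By (14) and the Cauchy–Schwarz inequality, the fourth is $O(e^{-2\beta D}Z^{1/2})=o(Z+e^{-2D})$.

Consequently

$$
Z(D)\le(4k_-^2+o(1))e^{-2D}\qquad(D\to\infty). \tag{17}
$$

Let $0<\sigma<2\beta_*$, where $\beta_*$ refers to $f$. For fixed $r$ and $x$, the triangle inequality in $L^2(e^{\sigma D}dD)$ gives

$$
\int e^{\sigma D}|F(x-D)-F(-x-D)|^2\,dD\ge4\sinh^2(\sigma x/2)\,M_r(-\sigma)\ge\sigma^2x^2M_r(-\sigma).
$$

Put $J=\int x^2u^2$. Since $u$ is real, $\int x^2|U|^2=J+4r^2\int u'^2\ge J$. Hence

$$
\sigma^2J\operatorname{av}M_r(-\sigma)\le\int_{\mathbb R}e^{\sigma D}Z(D)\,dD. \tag{18}
$$

Suppose $\beta_*<1$. The function $Z$ is bounded and satisfies (17), so the right side of (18) stays bounded as $\sigma\uparrow2\beta_*$. The same holds for $\check f$. This contradicts (9) with $j=1$.

Therefore $\beta_*=1$. We have $M_r\ge M_0$, and $(2-\sigma)M_0(-\sigma)\to k_-^2$ as $\sigma\uparrow2$. Multiply (18) by $2-\sigma$ and use (17). In the limit $4Jk_-^2\le4k_-^2$, so $J\le1$. But Appendix A shows that $J>1$ on $\mathcal B$. ∎

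*Proof of Theorem 2(c).* Fix $s$ near $s_c$. Call a nonzero $w\in H$ *low* if $E_s(w)\le c+\eta$. Let $m$ be the infimum of the levels $t$ with the following property: the component of $\{E_s<t\}\cap\Sigma$ containing $u_s^-$ also contains $P_Dw$, for some low $w$ and all large $D$.

Distant pairs lie outside $\mathcal U$, so (16) gives $m\ge2c+4\eta$. For an upper bound, join $u_s^-$ to a nearby point of $\mathcal B$, follow the segment of Lemma 5, and then increase $D$. By compactness of $\mathcal B$ and (3), this bounds $m$ away from $4c$, uniformly for $s$ near $s_c$. After decreasing $\eta$ and the neighborhood of $s_c$, we have

$$
2c+4\eta\le m\le4c-4\eta. \tag{19}
$$

Let $\mathcal C$ be the component of $\{E_s<m\}\cap\Sigma$ containing $u_s^-$. It contains no ray $\{P_Dw:D\ge D_1\}$ with $w$ low. Indeed, along such a ray $E_s$ tends to a limit below $m$, and a path from $u_s^-$ to the ray would contradict the definition of $m$.

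*Step 1: almost critical points.* Given $\varepsilon>0$, take a path below the level $m+\varepsilon$ from $u_s^-$ to a very distant low pair. Apply to it the time-one map of the negative gradient flow of $E_s$ on $\Sigma$. The new path starts in $\mathcal C$ and ends outside $\mathcal C$. It therefore contains a point $z\in\partial\mathcal C$, and $E_s(z)=m$.

Along the trajectory ending at $z$, the integral of $\|\nabla E_s\|^2$ is at most $\varepsilon$. The trajectory thus has length at most $\sqrt\varepsilon$ and contains a point where $\|\nabla E_s\|\le\sqrt\varepsilon$. The gradient is Lipschitz on sublevel sets, so $\|\nabla E_s(z)\|\le C\sqrt\varepsilon$.

Approximating such points from inside $\mathcal C$, we obtain $z_n\in\mathcal C$ with $E_s(z_n)\to m$ and $\nabla E_s(z_n)\to0$. Scale them so that $\|z_n\|^2=Q_s(z_n)$.

*Step 2: compactness.* By (19), $m<4c(s)$ and $m<c_o(s)+2c(s)$ when $s$ is near $s_c$. Lemma 1 leaves two cases along a subsequence.

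In the first case $z_n$ converges to an odd solution $u_s^+$ at the level $m$. It is a limit of points with smaller $E_s$, so it is not a local minimizer. By (16) and (19), it has the properties stated in (i).

In the second case $z_n=P_{D_n}w+o(1)$, where $D_n\to\infty$ and $w$ is a solution with $2E_s(w)=m$. We claim that there is then a solution $w_*$ of Morse index one with

$$
c+\eta\le E_s(w_*)\le2c-2\eta. \tag{20}
$$

If $w$ has index one, take $w_*=w$. Otherwise choose $h$ with $E_s''(w)[h,h]<0$. On a small interval $[-t_0,t_0]$, the functions $t\mapsto E_s(z_n+tP_{D_n}h)$ converge in $C^2$ to the strictly concave function $2E_s(w+th)$. They are therefore concave for large $n$, and each decreases in one of the two directions from $t=0$.

Pass to a subsequence and change the sign of $h$ if necessary. Then $z_n+t_0P_{D_n}h\in\mathcal C$. Since $2E_s(w+t_0h)<m$, also $P_{D_n}(w+t_0h)\in\mathcal C$ for large $n$.

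Now minimize $E_s$ over the component of $\{E_s<m/2\}$, in the unit sphere of $H$, that contains the normalization of $w+t_0h$. This component is translation invariant, and $m/2<2c(s)$. Ekeland's principle and Lemma 1 give a minimizer $w_*$, which has index one.

Join $w+t_0h$ to $w_*$ within this component and apply $P_{D_n}$ to the path. For large $n$ the image stays below $m$, and so does the ray $\{P_Dw_*:D\ge D_n\}$. Hence $\mathcal C$ contains this ray, and $w_*$ cannot be low. This proves (20).

*Step 3: the alternative.* If the first case occurs for every $s$ near $s_c$, then (i) holds. Otherwise there are solutions of index one satisfying (20) along a sequence $s_n\to s_c$. Their levels stay below $2c$, so by Lemma 1 a subsequence converges after translation. The limit is a solution at $s_c$ with index one and $c<E<2c$. This is (ii). ∎

## 8. Convergence of the map $N$

On real odd functions, the iteration of [12] is

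$$
N(u)=\big(\|u\|_2/\|\Lambda^{-1}R(u)\|_2\big)^{3/2}\,\Lambda^{-1}R(u).
$$

This map is homogeneous of degree zero. Its linearization at a solution $u$ therefore annihilates $u$, and it agrees with $K_u$ modulo $u$. As in [18], its spectrum is real. It consists of $0$ and the eigenvalues of $K_u$ on the odd part of $u^\perp$.

At $u_s^-$ this spectrum lies in $[0,1]$, because $u_s^-$ is a local minimizer. At $u_s^+$ it contains an eigenvalue $\mu\ge1$, since otherwise $u_s^+$ would be a strict local minimizer. Thus $N$ is not a local contraction on the upper branch, which agrees with the spectra computed in [12].

## 9. Conclusion

We have proved that two DM solitons either bind or have purely exponential tails. Nonoscillating bisoliton tails at large $\bar d_0$ were observed numerically in [11]. We have also proved that binding ends at a finite residual dispersion. At that point the bisoliton remains localized with zero binding energy, and it persists beyond the threshold as a local minimum of the action. These results require no uniqueness or nondegeneracy assumption.

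Our result on the upper branch falls short of an unconditional existence theorem. That branch exists on an interval around the threshold unless, at the threshold itself, there is a solution of Morse index one with $c<E<2c$. We know of no numerical report of such a solution, but we have not ruled it out. The solutions are constructed separately for each $s$, and we have not proved that they lie on the curves computed in [11, 12] or that they merge near $\bar d_0=0.4256$.

## Appendix A

Here we prove the explicit inequalities used above. Let $g_0$ and $g_1$ be the $L^2$-normalized multiples of $e^{-ax^2}$ and $xe^{-ax^2}$. Then

$$
\|g_0\|^2=1+a,\qquad \|g_1\|^2=1+3a,\qquad \|T_rg_0\|_4^4=\frac{\sqrt{a/\pi}}{\sqrt{1+16a^2r^2}},\qquad \|T_rg_1\|_4^4=\tfrac34\|T_rg_0\|_4^4 .
$$

*Binding for $s\ge30$.* By (4) and the Cauchy–Schwarz inequality, $Q_s(u)\le12^{-1/4}(2s)^{-1/2}\|u\|_2^4$. Hence $2c(s)>3.72\sqrt{2s}$. For $a=3/(4s)$ and $s\ge30$,

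$$
c_o(s)\le E_s(g_1)=\Big(1+\frac9{4s}\Big)^2\frac{4\sqrt{6\pi}}{3\operatorname{arsinh}3}\,\sqrt{2s}<3.69\sqrt{2s}.
$$

*A bound on the ground level.* For $s\le30$ and $a=1/120$ we have $16a^2s^2\le1$. Thus

$$
c(s)\le E_s(g_0)\le(121/120)^2\sqrt{240\pi}<28 .
$$

*The inequality $J>1$.* Let $u\in\mathcal B$, and put $m_0=\int u^2$ and $m_1=\int u'^2$. Then $m_1\le2c<56$.

Each $U$ is odd, so $\|U\|_\infty^2\le\frac12\sqrt{m_0m_1}$. Consequently

$$
m_1\le Q(u)\le\tfrac12m_0^{3/2}m_1^{1/2},\qquad\text{that is,}\qquad m_1\le\tfrac14m_0^3 .
$$

The uncertainty principle for odd functions gives $Jm_1\ge\frac94m_0^2$. If $J\le1$, then $\frac94m_0^2\le m_1\le\frac14m_0^3$. This implies $m_0\ge9$ and $m_1>182$, a contradiction.
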